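# A short elementary proof of the analyticity of radiation patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zuily showed that resonant states on asymptotically hyperbolic manifolds that are analytic near infinity have analytic radiation patterns. He also showed that smooth solutions of Vasy's equation with analytic coefficients are analytic. We give a short, self-contained proof of both theorems. It rests on one estimate for an ordinary differential operator, two geometric series and, for Vasy's equation, the usual energy inequality. No derivatives of unbounded order are estimated. We also give an independent half-page reduction of the second theorem to classical facts about the nondegenerate wave equation.

## 1. Introduction

Throughout, $n\ge1$, $\mathbb N=\{0,1,2,\dots\}$, functions are complex valued, and $\partial_j=\partial/\partial y_j$ for $1\le j\le n$. "Analytic" means real analytic. At a boundary point it means that the function extends analytically across the boundary.

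### 1.1. The theorems

Let $\overline M$ be a compact $(n+1)$-manifold with boundary, analytic near $\partial M$. Let $g$ be a metric on its interior which, in an analytic collar $[0,\delta)_t\times\partial M$, has the form
$$g=\frac{dt^2+h(t)}{t^2}.$$
Here $h(t)$ is an analytic family of analytic metrics on $\partial M$, not necessarily even in $t$. A resonant state $u$ at a frequency $\lambda\notin-\frac i2\mathbb N$ satisfies
$$\Big(\Delta_g+\lambda^2+\frac{n^2}4\Big)u=0,\qquad F:=t^{\,i\lambda-n/2}\,u\ \text{ is smooth up to } t=0. \tag{1}$$
The function $F$ is its *radiation pattern*. Property (1) comes from [MM, Gu]. It is the starting point of [Zu], and it is the only property of resonant states that we use.

**Theorem 1.** *Let $\lambda\notin-i(\frac12+\mathbb N)$. If (1) holds near a point of $\partial M$, then $F$ is analytic near that point. In particular, for every $\lambda\notin-\frac i2\mathbb N$, radiation patterns of resonant states are analytic near $\partial M$.*

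Analyticity of $h$ is needed only near the point in question.

For the second theorem, consider near $0\in\mathbb R_x\times\mathbb R^n_y$ an operator with analytic coefficients
$$P=x\partial_x^2+a(x,y)\partial_x+Q,\qquad Q=\sum_{j,k} q_{jk}(x,y)\partial_j\partial_k+\sum_j q_j(x,y)\partial_j+q_0(x,y),$$
where $(q_{jk})$ is real, symmetric and positive definite. The *Vasy operators* of [Va, Zu] are the operators $-P$ with $a=1-i\lambda+ix\gamma(x,y)$.

**Theorem 2.** *If $u$ is smooth near $0$ and $Pu$ is analytic near $0$, then $u$ is analytic near $0$.*

### 1.2. Known proofs

For Vasy operators, Theorem 2 was conjectured by Zworski [Zw, Conjecture 2]. Lebeau and Zworski [LZ] proved a model case.

Zuily [Zu, Theorems 1.1 and 1.3] obtained Theorem 1 for $\lambda\notin-\frac i2\mathbb N$, and Theorem 2 for Vasy operators with $\lambda\notin\{-i,-2i,\dots\}$. His argument relies on:

- the a priori estimates of Bolley and Camus [BC] for degenerate elliptic operators;
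- the analyticity theorem of Bolley, Camus and Hanouzet [BCH], proved with nested open sets and two inductions over derivatives of all orders;
- for Theorem 2, the Fuchsian Cauchy–Kovalevskaya and Holmgren theorems of Baouendi and Goulaouic [BG].

Galkowski and Zworski [GZ, Theorem 1] proved Theorem 2 as stated here. They deduced it from a more general microlocal theorem, using deformed FBI transforms and specially constructed escape functions. Their application to radiation patterns [GZ, Theorem 3] assumes that the metric is even.

### 1.3. What is new

The contribution of this note is the proof. It covers non-even metrics in Theorem 1 and every coefficient $a$ in Theorem 2, and it uses none of the results in §1.2. It does not give the microlocal theorem of [GZ]. Both theorems are deduced from the following local statement.

**Theorem 3.** *Let*
$$L=t\Big(\partial_t^2+\sum_{j,k} a_{jk}\partial_j\partial_k+\sum_j b_j\partial_j\Big)+\beta\,\partial_t+c$$
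*have analytic coefficients near $0\in\mathbb R_t\times\mathbb R^n_y$, with $(a_{jk}(0))$ real, symmetric and positive definite. Let $u$ be smooth near $0$ in the half-space $\{t\ge0\}$, and suppose that $f=Lu$ is analytic. Assume one of the following:*

**(a)** $\beta(0)\notin\{0,-2,-4,\dots\}$;

**(b)** *$u$ is even, meaning that $u(|t|,y)$ is smooth.*

*Then $u$ is analytic near $0$.*

The proof, in Section 2, has three steps.

1. An even reflection and one integration by parts give an estimate for a model operator in a fixed Sobolev space.
2. A geometric series shows that localized translates of $u$ depend holomorphically on the translation. This gives analyticity in $y$.
3. A second geometric series gives joint analyticity in $(t,y)$.

The only tools are Plancherel's theorem, the Sobolev and Poincaré inequalities, and elementary facts about Hilbert spaces and holomorphic functions. Section 3 deduces Theorems 1 and 2. Section 4 is independent of the rest and gives a second proof of Zuily's theorem on Vasy operators.

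**Sources of the ideas.** The norm in step 1 and the use of the Fourier transform in $t$ come from [BC], as described in [Zu]. Step 2 is a linear version of Angenent's parameter trick [An], localized as in [EPS, KL]; see [FK] for its use with degenerate elliptic equations. Step 3 combines the subtraction of a Taylor polynomial, standard for Fuchsian equations [BG], with a weighted norm of Nagumo–Walter type [Wa].

**Remark.** Some hypothesis such as (a) or (b) is necessary. The function $\exp\big(-(t+iy_1)^{-1/2}\big)$ is smooth on $\{t\ge0\}$, is annihilated by $t(\partial_t^2+\Delta_y)$, and vanishes to infinite order at $0$. Thus the auxiliary Theorem 2.3 in the arXiv version of [Zu], quoted there with no condition on the first-order terms, needs an additional hypothesis. Theorem 3 supplies one that suffices for both main theorems of that paper.

## 2. Proof of Theorem 3

After a linear change of $y$ we may assume $a_{jk}(0)=\delta_{jk}$. Put
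$$\beta_0=\beta(0),\qquad L_*=t(\partial_t^2+\Delta_y)+\beta_0\partial_t,\qquad B=\{t\ge0,\ t^2+|y|^2\le1\}.$$
Let $\mathcal D$ be the space of smooth functions on $\{t\ge0\}$ supported in $B$. They need not vanish at $t=0$. In case (b), we include only even functions in $\mathcal D$. We write $\|\cdot\|_k$ for the Sobolev $H^k$ norm on the half-space or the half-line.

### 2.1. The model estimate

**Lemma 4.** *Let $p$ be an odd positive integer with $p+\operatorname{Re}\beta_0\ge1$. Then*
$$\|w\|_{p+1}+\|tw\|_{p+2}\le C\|L_*w\|_p\qquad(w\in\mathcal D).$$

*Proof.* We first show that, for $v\in C_c^\infty([0,\infty))$, assumed even in case (b),
$$\|v\|_{p+1}+\|tv\|_{p+2}\le C\|\phi\|_p,\qquad\text{where }\ \phi=t(v''-v)+\beta_0v'. \tag{2}$$
The constant will depend only on $p$ and $\beta_0$.

We may assume that $v'(0),v'''(0),\dots,v^{(p)}(0)$ vanish. In case (b) this is automatic. In case (a), use the identities
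$$\phi^{(j)}(0)=(j+\beta_0)v^{(j+1)}(0)-j\,v^{(j-1)}(0),\qquad j=0,2,\dots,p-1,$$
where the last term is absent for $j=0$. Since $j+\beta_0\ne0$ and $|\phi^{(j)}(0)|\le C\|\phi\|_p$, the odd derivatives in question are $O(\|\phi\|_p)$. Subtract from $v$ the odd part of its Taylor polynomial of degree $p$, multiplied by a fixed cutoff equal to $1$ near $0$. This removes those derivatives and changes each side of (2) by $O(\|\phi\|_p)$.

Now extend $v$ evenly to $\mathbb R$. The extension is $C^{p+1}$ and piecewise smooth, so $v\in H^{p+2}(\mathbb R)$ and $\hat v(\tau)=O(|\tau|^{-p-2})$. The formula in (2) defines $\phi$ as an odd function in $H^p(\mathbb R)$. By parity it suffices to prove (2) with norms on $\mathbb R$.

With $\langle\tau\rangle=(1+\tau^2)^{1/2}$, the Fourier transform of that formula is
$$\langle\tau\rangle^2\hat v'+(2-\beta_0)\,\tau\hat v=i\hat\phi. \tag{3}$$
Multiply by $-\tau\langle\tau\rangle^{2p}\,\overline{\hat v}$, take real parts, and integrate by parts. The boundary terms vanish by the decay of $\hat v$, and we obtain
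$$\int\Big(\tfrac12\langle\tau\rangle^2+(p-1+\operatorname{Re}\beta_0)\tau^2\Big)\langle\tau\rangle^{2p}|\hat v|^2\,d\tau\ \le\ \|\langle\tau\rangle^p\hat\phi\|_{L^2}\,\|\langle\tau\rangle^{p+1}\hat v\|_{L^2}.$$
Hence $\|\langle\tau\rangle^{p+1}\hat v\|_{L^2}\le2\|\langle\tau\rangle^p\hat\phi\|_{L^2}$. Equation (3) then gives $\|\langle\tau\rangle^{p+2}\hat v'\|_{L^2}\le C\|\langle\tau\rangle^p\hat\phi\|_{L^2}$. This proves (2).

For $w\in\mathcal D$, let $\tilde w(t,\eta)$ be its Fourier transform in $y$. For $\eta\ne0$, apply (2) to
$$v(t)=\tilde w(t/|\eta|,\eta),\qquad\text{for which}\qquad \phi(t)=|\eta|^{-1}\,\widetilde{L_*w}(t/|\eta|,\eta).$$
Square, multiply by $|\eta|^{2p+1}$ and integrate in $\eta$. By Plancherel's theorem,
$$\|\nabla^{p+1}w\|_0+\|\nabla^{p+2}(tw)\|_0\le C\|\nabla^pL_*w\|_0,$$
where $\nabla$ is the gradient in $(t,y)$. Poincaré's inequality in $y$ controls the lower derivatives, since $w$ is supported in $B$. ∎

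### 2.2. Analyticity in $y$

**Lemma 5.** *For every $N$ there is $r>0$ such that $y\mapsto u(\cdot,y)$ extends to a holomorphic map from a neighbourhood of $0\in\mathbb C^n$ into $C^N([0,r])$.*

*Proof.* Fix $p\ge N+n$ as in Lemma 4. Let $X$ be the Hilbert space completion of $\mathcal D$ in the norm $(\|w\|_{p+1}^2+\|tw\|_{p+2}^2)^{1/2}$, and let $Y=H^p(B)$. By Leibniz's rule, any operator
$$\sum_{|\alpha|=2}e_\alpha\,t\,\partial_{t,y}^\alpha+\sum_{|\alpha|\le1}e_\alpha\,\partial_{t,y}^\alpha \tag{4}$$
maps $X$ to $Y$ with norm at most $C\max_\alpha\|e_\alpha\|_{C^p(B)}$. By Lemma 4, $L_*:X\to Y$ has a bounded left inverse $R:Y\to X$: project orthogonally onto its closed range, then invert.

Choose $\chi\in C_c^\infty(\{t^2+|y|^2<1\})$, even in $t$, with $\chi=1$ on the ball of radius $\frac12$. For small $\varepsilon>0$ and small $\mu\in\mathbb R^n$, define on $B$
$$\Phi(t,y)=\varepsilon\big(t,\ y+\chi(t,y)\mu\big),\qquad u_\mu=u\circ\Phi.$$
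The difference $u_\mu-u_0$ vanishes outside the support of $\chi$, and it is even in case (b). So $u_\mu-u_0\in\mathcal D$.

Write $\partial_0=\partial_t$, and set
$$Z_j=\partial_j-\frac{\partial_j\chi}{1+\mu\cdot\nabla_y\chi}\ \mu\cdot\nabla_y\qquad(0\le j\le n).$$
The chain rule gives $Z_j(\psi\circ\Phi)=\varepsilon\,(\partial_j\psi)\circ\Phi$ for every smooth $\psi$. Therefore $L_{\varepsilon,\mu}u_\mu=\varepsilon f\circ\Phi$, where
$$L_{\varepsilon,\mu}=t\Big(Z_0^2+\sum_{j,k}(a_{jk}\circ\Phi)Z_jZ_k+\varepsilon\sum_j(b_j\circ\Phi)Z_j\Big)+(\beta\circ\Phi)Z_0+\varepsilon\,c\circ\Phi.$$
Equivalently,
$$L_{\varepsilon,\mu}(u_\mu-u_0)=f_\mu,\qquad f_\mu:=\varepsilon f\circ\Phi-L_{\varepsilon,\mu}u_0. \tag{5}$$

The function $u$ enters $f_\mu$ only through $u_0$, which does not depend on $\mu$. Since $f$ and the coefficients of $L$ are analytic, both $L_{\varepsilon,\mu}$ and $f_\mu$ therefore make sense for small *complex* $\mu$.

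The operator $L_{\varepsilon,\mu}$ has the form (4). Its coefficients are smooth in $(t,y,\varepsilon,\mu)$, including at $\varepsilon=0$, and holomorphic in $\mu$. Also $L_{0,0}=L_*$. We can thus fix $\varepsilon>0$ so that
$$\|I-RL_{\varepsilon,\mu}\|_{X\to X}\le\tfrac12$$
for all $\mu$ in a small ball about $0\in\mathbb C^n$. On this ball $L_{\varepsilon,\mu}:X\to Y$ and $f_\mu\in Y$ depend holomorphically on $\mu$. Hence so does
$$w_\mu=\sum_{k\ge0}(I-RL_{\varepsilon,\mu})^kRf_\mu\ \in X,$$
which is the unique solution of $RL_{\varepsilon,\mu}w_\mu=Rf_\mu$.

For real $\mu$, equation (5) shows that $w_\mu=u_\mu-u_0$. In particular,
$$u(\varepsilon t,\varepsilon\mu)=u(\varepsilon t,0)+w_\mu(t,0),\qquad 0\le t\le\tfrac12.$$
By Sobolev's inequality, $w\mapsto w(\cdot,0)$ is bounded from $X$ to $C^N([0,\frac12])$. The right side therefore gives the required extension, with $r=\varepsilon/2$. ∎

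### 2.3. Joint analyticity

The vector $U=(u,\partial_tu,\partial_1u,\dots,\partial_nu)$ satisfies, for $t>0$, a first-order system
$$\partial_tU=\mathcal AU+t^{-1}\mathbf f,\qquad \mathcal A=t^{-1}A_0+\sum_{j=1}^nA_j\partial_j. \tag{6}$$
Here $\mathbf f=(0,f,0,\dots,0)$ and the matrices $A_j(t,y)$ are analytic. The second row is the equation $Lu=f$ divided by $t$, and the other rows are identities such as $\partial_t(\partial_ju)=\partial_j(\partial_tu)$.

Let $K\ge1$ bound the sum of the operator norms $\sum_{j=0}^n|A_j|$ on a complex neighbourhood of $0$ on which the $A_j$ and $f$ are holomorphic. Fix an integer $N\ge10K$, and apply Lemma 5 with $N+1$. For small $r>0$, it shows that $U$ is holomorphic in $y$ near $\{|y|\le r\}\subset\mathbb C^n$, with values in $C^N([0,r])$. We take $r$ so small that $\{|t|\le r,\ |y|\le r\}$ lies in the neighbourhood just chosen. By the identity theorem, (6) holds for these complex $y$.

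Let $T$ be the Taylor polynomial of $U$ in $t$ at $t=0$, of degree $N-1$. It is holomorphic in $(t,y)$, so it remains to show that $V=U-T$ is analytic. The functions $V$, $t\partial_tV$ and $\partial_jV$ ($1\le j\le n$) are $O(t^N)$, uniformly for $|y|\le r$. Put
$$G:=\partial_tV-\mathcal AV=t^{-1}\mathbf f+\mathcal AT-\partial_tT.$$
The second expression shows that $tG$ is holomorphic in $(t,y)$. The first shows that $tG$ vanishes to order $N$ at $t=0$. Thus $V_0=\int_0^tG(s,y)\,ds$ is holomorphic and $O(|t|^N)$. For $t\ge0$ we have
$$V=V_0+JV,\qquad\text{where}\quad JW(t,y)=\int_0^t(\mathcal AW)(s,y)\,ds. \tag{7}$$
For complex $t$, we take the integral defining $J$ along the segment from $0$ to $t$.

Define
$$d(t,y)=r-|y|-N|t|,\qquad \Omega=\{d>0\}\subset\mathbb C^{1+n},\qquad [W]=\sup_{\Omega,\ t\ne0}\ d\,|t|^{-N}|W|.$$
If $W$ is holomorphic in $y$, Cauchy's estimate on a disc of radius $d/2$ in the variable $y_j$ gives $|\partial_jW|\le4[W]\,|t|^N/d^2$. Consequently
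$$|JW(t,y)|\le K[W]\int_0^{|t|}\Big(\frac{s^{N-1}}{d(s,y)}+\frac{4s^N}{d(s,y)^2}\Big)ds\ \le\ \frac{5K}N\,\frac{|t|^N}{d(t,y)}\,[W].$$
Here we used $d(s,y)\ge d(t,y)$ and $\int_0^{|t|}d(s,y)^{-2}ds\le1/(N\,d(t,y))$. So $[JW]\le\frac12[W]$.

This estimate uses only the segment from $0$ to $t$ in the first variable, so it applies in two settings.

First, it applies to holomorphic functions on $\Omega$ with $[W]<\infty$, a class preserved by $J$. Hence $\sum_{k\ge0}J^kV_0$ converges locally uniformly on $\Omega$ to a holomorphic function.

Second, it applies to continuous functions on $\Omega_+=\Omega\cap\{t\in[0,\infty)\}$ that are holomorphic in $y$, with the supremum taken over $\Omega_+$. There $[V]<\infty$, and (7) gives
$$V-\sum_{k<m}J^kV_0=J^mV\longrightarrow0\qquad(m\to\infty).$$

Thus $V$ agrees on $\Omega_+$ with a function holomorphic on $\Omega$. This proves Theorem 3. ∎

## 3. Proofs of Theorems 1 and 2

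**Proof of Theorem 1.** Take analytic coordinates $y$ on $\partial M$ centred at the given point. Then
$$\Delta_g=(t\partial_t)^2-n\,t\partial_t+\omega\,t^2\partial_t+t^2\Delta_{h(t)},\qquad \omega=\tfrac12\partial_t\log\det h.$$
Put $\nu=\frac n2-i\lambda$, so that $\nu(n-\nu)=\lambda^2+\frac{n^2}4$. Substituting $u=t^\nu F$ in (1) and dividing by $t^{\nu+1}$ gives
$$t\big(\partial_t^2+\Delta_{h(t)}\big)F+(1-2i\lambda+t\omega)\,\partial_tF+\nu\omega F=0.$$
This equation has the form required in Theorem 3, with $\beta(0)=1-2i\lambda$. Condition (a) says exactly that $\lambda\notin-i(\frac12+\mathbb N)$. ∎

**Proof of Theorem 2.** *The side $x\ge0$.* The function $w(t,y)=u(t^2/4,y)$ is smooth and even. It satisfies
$$t(\partial_t^2+Q)w+(2a-1)\partial_tw=t\,(Pu)(t^2/4,y),$$
with the coefficients evaluated at $x=t^2/4$. By Theorem 3(b), for $t\ge0$ and $(t,y)$ small, $w$ is the sum of its convergent Taylor series at $0$. This series contains only even powers of $t$, so it is a convergent power series in $(x,y)$. Thus there is an analytic function $v$ near $0$ with $u=v$ for $x\ge0$.

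*The side $x\le0$.* The analytic function $Pu-Pv$ vanishes for $x\ge0$, hence near $0$. So $z(t,y)=(u-v)(-t^2/4,y)$ vanishes to infinite order on $t=0$ and solves the wave equation
$$\partial_t^2z=Qz+\frac{1-2a}t\,\partial_tz\qquad(t>0),$$
with the coefficients evaluated at $x=-t^2/4$. Define the usual energy density and flux by
$$e=|z|^2+|\partial_tz|^2+\sum_{j,k}q_{jk}\,\partial_jz\,\overline{\partial_kz},\qquad S_j=2\operatorname{Re}\sum_kq_{jk}\,\partial_kz\,\overline{\partial_tz}.$$
For small $r$ there is $C\ge1$ such that, for $0<t\le r$ and $|y|\le r$,
$$|S|\le Ce,\qquad \partial_te\le\operatorname{div}_yS+Ce/t.$$
By the divergence theorem, $E(t)=\int_{|y|\le r-Ct}e\,dy$ satisfies $E'\le CE/t$ for $0<t<r/C$. So $t^{-C}E(t)$ is nonnegative and nonincreasing. It tends to $0$ as $t\downarrow0$, because $z$ vanishes to infinite order. Therefore $E=0$, and $u=v$ near $0$ for $x\le0$ as well. ∎

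## 4. A second proof for Vasy operators

Zuily's case of Theorem 2 also follows quickly from two classical facts about the analytic wave front set $WF_A$. Let $\mathcal P$ be a differential operator with analytic coefficients and principal symbol $p(z,\zeta)$, and let $v$ be a distribution.

- **Elliptic regularity** [H2, Theorem 8.6.1]. We have $WF_A(v)\subset\{p=0\}\cup WF_A(\mathcal Pv)$.
- **Propagation** [H1]. Suppose that $p$ is real and $\partial_\zeta p\ne0$ for $\zeta\ne0$. Then a null bicharacteristic disjoint from $WF_A(\mathcal Pv)$ is either contained in $WF_A(v)$ or disjoint from it.

Applied to $P$, these facts say nothing about the covectors $\pm dx$ over $x=0$, where both $p$ and $\partial_\zeta p$ vanish. We remove the degeneracy by the substitution $x=\rho\sigma$, familiar from Kruskal coordinates. That Vasy operators arise from wave operators in one more dimension is well known [Va]. The observation here is that a *smooth* $u$ lifts to a wave that vanishes on a half-space.

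Let $a=1+\kappa+ix\gamma$, with $\kappa=-i\lambda$. Zuily's hypothesis is $\kappa\notin\{-1,-2,\dots\}$. For exactly these values the distribution $\sigma_+^\kappa$ is defined by analytic continuation in $\kappa$ [H2, §3.2]. It vanishes for $\sigma<0$, equals $\sigma^\kappa$ for $\sigma>0$, and satisfies $\sigma\partial_\sigma\sigma_+^\kappa=\kappa\sigma_+^\kappa$.

Since $u$ is smooth, the product
$$v(\rho,\sigma,y)=\sigma_+^\kappa\,u(\rho\sigma,y)$$
is a well-defined distribution near the line $\{\rho=0,\ y=0\}$. Leibniz's rule gives
$$\partial_\sigma\partial_\rho v=\sigma_+^\kappa\big(xu_{xx}+(1+\kappa)u_x\big),\qquad \rho\partial_\rho v=\sigma_+^\kappa\,xu_x,$$
where $x=\rho\sigma$. Hence
$$\Box v=\sigma_+^\kappa\,(Pu)(\rho\sigma,y),\qquad \Box:=\partial_\rho\partial_\sigma+Q+i\gamma\,\rho\partial_\rho.$$

The operator $\Box$ has analytic coefficients. Up to sign, its principal symbol is the nondegenerate real quadratic form $\xi_\rho\xi_\sigma+\sum q_{jk}\eta_j\eta_k$. By Hamilton's equations, the two lines
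$$\ell_\pm=\{\rho=0,\ y=0,\ \sigma\in\mathbb R;\ \ \xi_\rho=\pm1,\ \xi_\sigma=0,\ \eta=0\}$$
are null bicharacteristics.

The distribution $\Box v$ is an analytic multiple of a distribution in $\sigma$ alone. So $WF_A(\Box v)$ contains only multiples of $d\sigma$, and it does not meet $\ell_\pm$. Since $v=0$ for $\sigma<0$, propagation shows that $WF_A(v)$ does not meet $\ell_\pm$ either.

Near $\sigma=1$, use $(x,\sigma,y)$ as coordinates. There $\sigma^{-\kappa}v=u(x,y)$, and $dx=d\rho$ at $(\rho,\sigma)=(0,1)$. Hence the covectors $\pm dx$ at the origin are not in $WF_A(u)$. Every other direction at the origin is noncharacteristic for $P$, so elliptic regularity excludes it too. Thus $WF_A(u)$ has no point over the origin, and $u$ is analytic near $0$. ∎
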